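\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{4-Cycles under Edge Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a deterministic data structure that handles edge insertions and deletions in $O(\sqrt m\log m)$ worst-case time, where $m$ is the current number of edges. At any moment it decides in constant time whether the graph has a $4$-cycle, and it lists all $4$-cycles with constant delay. It also samples a uniform $4$-cycle, and approximates their number, in $\tilde O(\sqrt m)$ time.
The best previous update time, even for detection, was $O(m^{2/3-c})$ with $c\approx 0.01$, due to Assadi and Shah [PODS 2025]. Our bound matches the $m^{1/2-o(1)}$ OMv lower bound of Hanauer, Henzinger, and Hua [SAND 2022], and so it determines the exponent of all four problems under the OMv Conjecture.
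\end{abstract}

\section{Introduction}

A basic task in dynamic algorithms is to keep track of a small pattern while the edges of a graph are inserted and deleted.\footnote{Graphs are simple and undirected, have a fixed set of $n$ nodes, and start empty. The current numbers of edges and of $4$-cycles are $m$ and $t$. We work in the word RAM. Our dictionaries have keys of $O(\log n)$ bits, so direct addressing with lazy initialization gives deterministic constant-time operations. Hashing can be used instead to save memory.}
For triangles the answer is known. Kara, Ngo, Nikolic, Olteanu, and Zhang \cite{KNNOZ} count them, and list them with constant delay, in $O(\sqrt m)$ amortized update time. This exponent is optimal under the Online Matrix-Vector (OMv) Conjecture \cite{HKNS}.

For $4$-cycles there has been a gap. Hanauer, Henzinger, and Hua \cite{HHH} improved the $O(m)$ update time of Eppstein, Goodrich, Strash, and Trott \cite{EGST} to $O(m^{2/3})$. They also showed that, under the OMv Conjecture, no algorithm detects a $4$-cycle with update time $O(m^{1/2-\delta})$ and query time $O(m^{1-\delta})$ for a constant $\delta>0$. Assadi and Shah \cite{AS} then used fast matrix multiplication to reach $O(m^{2/3-c})$ with $c\approx0.01$; see \cite{HHHS} for a recent account of the area. These algorithms count the $4$-cycles exactly, but to our knowledge nothing faster was known even for deciding whether there is one.

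We close the gap for detection, listing, sampling, and approximate counting. No matrix multiplication is needed.

\begin{theorem}\label{thm:main}
There is a deterministic data structure with $O(\sqrt m\log m)$ worst-case update time that supports the following queries, of which the last two are randomized.
\begin{enumerate}
\item Decide whether $t>0$, in $O(1)$ time.
\item List all $4$-cycles, each once, with $O(1)$ delay.
\item If $t>0$, return a uniformly random $4$-cycle, in $O(\sqrt m\log m)$ expected time.
\item Given $\varepsilon\in(0,1)$, return a number that lies in $[(1-\varepsilon)t,(1+\varepsilon)t]$ with probability at least $2/3$, in $O(\varepsilon^{-2}\sqrt m\log m)$ time.
\end{enumerate}
\end{theorem}

For detection alone, $m$ can be replaced by $n$ if we allow amortization.

\begin{theorem}\label{thm:n}
Whether the graph has a $4$-cycle can be maintained deterministically in $O(\sqrt n\log n)$ amortized update time.
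\end{theorem}

The exponent $1/2$ is conditionally tight in both theorems, because the lower bound holds already for sparse graphs.\footnote{Here is a reduction, for completeness. Take the bipartite graph of an $N\times N$ Boolean matrix $X$, subdivide every edge once, and add a node $s$. Given Boolean vectors $p,q$, use $O(N)$ updates to make $s$ adjacent to exactly the rows in $p$ and the columns in $q$. The graph has $O(N^2)$ nodes and edges, and it has a $4$-cycle if and only if $p^TXq>0$. Under the OMv Conjecture, $N$ such pairs cannot be answered online in $O(N^{3-\delta})$ total time \cite{HKNS}.} We do not improve the time for \emph{exact} counting, whose exponent remains open.

\paragraph{Earlier ideas:} Our starting point is the static $\tilde O(m^{4/3}+t)$-time listing algorithm of Abboud, Khoury, Leibowitz, and Safier \cite{AKLS}, a bound found independently by Jin and Xu \cite{JX}. The key idea of \cite{AKLS} is to use a degree orientation to select only some of the $2$-paths, and to charge the selected ones to $4$-cycles by supersaturation. We prove a charging theorem of this kind that survives updates.
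We also borrow several standard devices: peeling in logarithmically many rounds \cite{BE}, refreshing degree estimates in round-robin order \cite{GSSU}, letting easy answers pay for hard ones through an output buffer \cite{CK,CS}, correcting for multiplicities when sampling \cite{KLM}, and postponing insertions \cite{EGIS}.

\section{Upper bounds for Dynamic 4-Cycles}

Section~\ref{sec:warmup} recalls the folklore solution with $O(n)$ update time. Section~\ref{sec:overview} explains how to get down to $\tilde O(\sqrt m)$, and the remaining sections contain the proofs.

Every set below is kept as an array together with a dictionary of positions, and a deleted element is overwritten by the last one. Insertion, deletion, membership, and access to the $i$-th element then take constant time. We write $x$--$y$--$z$ for the $2$-path with \emph{center} $y$ and distinct endpoints $x,z$.

\subsection{Warm-up: An $O(n)$-time algorithm}\label{sec:warmup}

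\begin{observation}
With $O(n)$ update time, one can detect a $4$-cycle in constant time and list all of them in $O(1+t)$ time.
\end{observation}
\begin{proof}
For each pair of nodes keep the set of their common neighbors, and keep the set of pairs that have at least two. An edge lies on $O(n)$ $2$-paths, which bounds the update time. Any two common neighbors of a pair form a $4$-cycle with it, and each $4$-cycle arises in this way from its two diagonals. We output it for the diagonal that contains its smallest node.
\end{proof}

\subsection{An $\tilde O(\sqrt m)$-time algorithm}\label{sec:overview}

To go faster we must store fewer $2$-paths. Let $\Delta\approx\sqrt m$, and call a node low if its degree is at most $\Delta$ and high otherwise. There are $O(\Delta)$ high nodes. So an edge lies on $O(\Delta)$ $2$-paths with a low center and on $O(\Delta)$ $2$-paths with three high nodes, and both kinds can be stored. As in \cite{AKLS}, this leaves only the cycles $u,a,b,v$ in which $a,b$ are low and $u,v$ are high.

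The static algorithm keeps one of the two $2$-paths $a$--$u$--$v$ and $b$--$v$--$u$, chosen by comparing the degrees of $u$ and $v$. It then bounds the \emph{total} number of kept $2$-paths in terms of $m$ and $t$. Under updates a total bound is not enough. Take two stars with $m/2$ leaves each, and repeatedly insert and delete the edge between their centers. There is never a $4$-cycle, and yet every update touches $\Omega(m)$ kept $2$-paths.

We therefore call an edge between a high node $u$ and a low node $a$ a \emph{link}, and try to hand each link to one of its endpoints. If $u$ owns the link, we store $a$--$u$--$v$ for all high neighbors $v$ of $u$. This is affordable as long as $u$ owns $\tilde O(\Delta)$ links.

If $a$ owns the link, we move the degree orientation to the opposite side of the cycle and name the nodes so that $\deg(b)\le\deg(a)$. For every high $v$ we record whether $a$ reaches $v$ through such a node $b$, and if so we file $a$ under the pair $(u,v)$, whether or not $uv$ is an edge. Toggling $uv$ is now free. Toggling an edge at $b$ changes $O(\deg(b))$ records, each belonging to a node $a$ of degree at least $\deg(b)$. This is affordable as long as $a$ owns $\tilde O(\Delta/\deg(a))$ links.

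These budgets may not suffice for all links, and those that are left over simply \emph{wait}. A listing query has to try each waiting link against all $O(\Delta)$ high nodes. Can it afford to? We show that it can: for every waiting link there are $\Omega(\Delta)$ $4$-cycles that are already visible among the stored $2$-paths. In particular, no link waits in a graph without $4$-cycles.

\paragraph{A road-map.} Section~\ref{sec:wait} defines the ownership rule and proves this charging statement, which we call the waiting theorem. Section~\ref{sec:ds} builds the data structure and proves Theorem~\ref{thm:main}. Section~\ref{sec:n} proves Theorem~\ref{thm:n}. To get worst-case bounds, the formal treatment attaches ``low'' and ``high'' to the ends of edges instead of to nodes, so that a node can change sides a few edges at a time.

\subsection{The Waiting Theorem}\label{sec:wait}

Let $\Delta\ge2$ be a power of two, and let $G$ be a graph with $m\le\Delta^2$ edges. Suppose that every edge $e$ has, at each endpoint $v$, a \emph{label} $\lambda_v(e)$ that is a power of two and satisfies
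\begin{equation}\label{eq:label}
\deg(v)/2\le\lambda_v(e)\le4\deg(v).
\end{equation}
The edge is \emph{light at $v$} if $\lambda_v(e)\le8\Delta$, and \emph{heavy at $v$} if $\lambda_v(e)>\Delta$. It may be both. Let $H$ be the set of nodes of degree at least $\Delta/4$, so that $|H|\le8\Delta$. The following facts are immediate from \eqref{eq:label}.
\begin{itemize}
\item[(a)] If some edge is light at $v$, then $\deg(v)\le16\Delta$.
\item[(b)] If some edge is heavy at $v$, then $v\in H$.
\item[(c)] If some edge at $v$ is not light at $v$, then all edges at $v$ are heavy at $v$.
\end{itemize}
A $2$-path is \emph{light} if both of its edges are light at its center.

A \emph{link} is an ordered pair $(u,a)$ such that $ua$ is an edge that is heavy at $u$ and light at $a$. We view the links as the edges of a bipartite graph $B$. Its left side consists of the nodes of $G$, and its right side consists of \emph{ports} $(a,\lambda)$, where $\lambda\le 8\Delta$ is a label that occurs at $a$. The link $(u,a)$ joins $u$ to the port $(a,\lambda_a(ua))$. A left node has \emph{capacity} $16\Delta$. A port $(a,\lambda)$ has capacity $16\Delta/\lambda$, which is an integer and at least $2$.

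Links are handed out in $\ell=2+8\log_2\Delta$ rounds. Let $B_0$ be the set of all links. In an odd round $i$, each left node takes as many of its links in $B_{i-1}$ as its capacity allows, chosen arbitrarily. In an even round the ports do the same. Capacities are renewed in every round, and $B_i$ is the set of links that remain after round $i$. A link is \emph{H-owned} if it is taken in an odd round, \emph{L-owned} if it is taken in an even round, and \emph{waiting} if it lies in $B_\ell$.

The labels at $a$ are powers of two that are at least $\deg(a)/2$, so the reciprocals of the distinct ones sum to at most $4/\deg(a)$. Hence, for all nodes $u$ and $a$ of positive degree,
\begin{equation}\label{eq:own}
|\{x:(u,x)\text{ is H-owned}\}|\le8\ell\Delta
\qquad\text{and}\qquad
|\{x:(x,a)\text{ is L-owned}\}|\le\frac{32\ell\Delta}{\deg(a)}.
\end{equation}

\begin{theorem}\label{thm:wait}
If $w$ links are waiting, then there are at least $8\Delta w$ unordered pairs of distinct light $2$-paths with the same endpoints.
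\end{theorem}

The proof rests on two lemmas. Lemma~\ref{lem:super} is the classical supersaturation bound for unbalanced bipartite graphs \cite{KST,ES}, and we include its short proof. Lemma~\ref{lem:core} shows that waiting links force a dense subgraph of $B$.

\begin{lemma}\label{lem:super}
Consider a bipartite graph with sides $U,A$ and $s\ge1$ edges. If $s\ge2|A|$ and $s^2\ge4|A||U|^2$, then it has at least $s^4/(32|A|^2|U|^2)$ $4$-cycles.
\end{lemma}
\begin{proof}
We use the convexity of $\binom x2$, and that $\binom x2\ge x^2/4$ for $x\ge2$. The number $P$ of $2$-paths centered in $A$ satisfies
\[
P\ge|A|\binom{s/|A|}{2}\ge\frac{s^2}{4|A|}\ge|U|^2.
\]
Their endpoints are spread over $Q=\binom{|U|}2\le|U|^2/2$ pairs, so $P/Q\ge2$. The number of $4$-cycles is therefore at least
\[
Q\binom{P/Q}{2}\ge\frac{P^2}{4Q}\ge\frac{s^4}{32|A|^2|U|^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
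If $w\ge1$ links are waiting, then $B$ has a subgraph with $s\ge w$ links, left side $U$, and right side $A$, such that
\[
16\Delta|U|\le s\qquad\text{and}\qquad 2|A|\le\sum_{(a,\lambda)\in A}\frac{16\Delta}{\lambda}\le s.
\]
\end{lemma}
\begin{proof}
We have $|B_0|\le2m\le2\Delta^4=2^{\ell/2}$. If $|B_{i+2}|<|B_i|/2$ held for all even $i\le\ell-2$, we would get $w<1$. So fix an even $i$ with $|B_{i+2}|\ge|B_i|/2$. Take the subgraph formed by the $s=|B_{i+2}|\ge w$ links of $B_{i+2}$ and their endpoints.

Every node of $U$ has a link that survived round $i+1$, so it used its whole capacity in that round. Likewise, every port of $A$ used its whole capacity in round $i+2$. The two rounds took $|B_i|-s\le s$ links altogether. Thus the capacities of $U$ sum to at most $s$, and so do those of $A$. Finally, every port has capacity at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wait}]
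Assume that $w\ge1$, and take the subgraph given by Lemma~\ref{lem:core}. The distinct labels at a node $a$ are powers of two that are at most $4\deg(a)$, so they sum to at most $8\deg(a)$. Hence
\[
|A|\le\sum_{(a,\lambda)\in A}\lambda\le16m\le16\Delta^2.
\]
This gives $s^2\ge256\Delta^2|U|^2\ge4|A||U|^2$. We also have $s\ge2|A|$, so Lemma~\ref{lem:super} applies. By the Cauchy--Schwarz inequality,
\[
|A|^2\le\Big(\sum_{(a,\lambda)\in A}\lambda\Big)\Big(\sum_{(a,\lambda)\in A}\frac1\lambda\Big)\le16\Delta^2\cdot\frac{s}{16\Delta}=\Delta s.
\]
So the number of $4$-cycles in $B$ is at least
\[
\frac{s^4}{32\cdot\Delta s\cdot(s/(16\Delta))^2}=8\Delta s\ge8\Delta w.
\]

Consider such a cycle, with left nodes $u,u'$ and ports $(a,\lambda),(a',\lambda')$. An edge has only one label at each endpoint, so $a\ne a'$. Thus $u$--$a$--$u'$ and $u$--$a'$--$u'$ are distinct light $2$-paths of $G$ with the same endpoints. This pair determines the cycle of $B$, which completes the proof.
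\end{proof}

\subsection{Maintaining $4$-cycles}\label{sec:ds}

We now prove Theorem~\ref{thm:main}. Until the last paragraph of the proof, $\Delta$ is fixed and $m\le\Delta^2$ holds at all times. Lemma~\ref{lem:steps} maintains the labels and the owners. Lemmas~\ref{lem:T} and~\ref{lem:S} maintain two families of tables on top of them, and Lemma~\ref{lem:witness} shows that every $4$-cycle can be recovered.

The tables are modified in small steps. An \emph{edge step} adds or removes one labelled edge, none of whose links is currently marked as owned. A \emph{link step} marks or unmarks one link as H-owned or as L-owned. For each node we keep the two sets of marked links that appear in \eqref{eq:own}. Degrees, and hence the set $H$, always refer to $G$ itself.

\begin{lemma}\label{lem:steps}
In $O(\ell)$ time, an update of $G$ can be turned into $O(1)$ edge steps and $O(\ell)$ link steps, so that \eqref{eq:label} and \eqref{eq:own} hold throughout. After the last step, the marks and the set of waiting links are those of a valid execution of the $\ell$ rounds.
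\end{lemma}
\begin{proof}
We begin with the labels. To \emph{set} a label at $v$ means to make it the smallest power of two that is at least $\deg(v)$. Every node keeps its edges in a queue. A new edge is added to $G$, has its labels set, joins the back of both queues, and is then added to the tables. A deleted edge is removed first from the tables and then from $G$ and the queues. After either update, each endpoint $v$ refreshes the first $\min(4,\deg(v))$ edges of its queue. To refresh an edge, we remove it from the tables, set its label at $v$, add it back, and move it to the back of the queue of $v$. This makes $O(1)$ edge steps.

Suppose that a label is set when $\deg(v)=d$, so that it lies in $[d,2d)$. If its edge survives, the label is set again during one of the next $\lceil d/4\rceil$ updates at $v$. Until then we have $\deg(v)\ge1$ and $|\deg(v)-d|\le\lceil d/4\rceil$, which gives $d/2\le\deg(v)\le2d$. This proves \eqref{eq:label}.

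An edge step creates or destroys at most two links. For each round $i$ and each node or port that acts in it, we keep the set of links it took and the set of its links that went on to $B_i$. Suppose that a link enters $B_{i-1}$. If its acting endpoint has spare capacity, the link is taken; otherwise it enters $B_i$. Suppose next that a link leaves $B_{i-1}$. If it was not taken in round $i$, it leaves $B_i$. If it was taken, its acting endpoint takes one of its links from $B_i$ instead, provided there is one, and that link leaves $B_i$. So one change to $B_{i-1}$ causes at most one change to $B_i$. In total we spend $O(\ell)$ time, and $O(\ell)$ links change status.

We first remove the outdated marks, then perform the edge step, and then add the new marks. At every moment the marks are a subset of the old ones or of the new ones, so \eqref{eq:own} holds.
\end{proof}

Call an edge \emph{doubly heavy} if it is heavy at both ends. A $2$-path is \emph{stored} if at least one of the following holds:
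\begin{itemize}
\item[(i)] It is light.
\item[(ii)] It can be written as $x$--$y$--$z$, where $yz$ is doubly heavy, and either $xy$ is doubly heavy or $(y,x)$ is an H-owned link.
\end{itemize}
For an unordered pair $\{x,z\}$, let $T(x,z)$ be the set of centers of stored $2$-paths with endpoints $x,z$. The pair is \emph{crowded} if $|T(x,z)|\ge2$.

\begin{lemma}\label{lem:T}
The sets $T(x,z)$ and the set of crowded pairs can be maintained in $O(\ell\Delta)$ time per edge step and $O(\Delta)$ time per link step.
\end{lemma}
\begin{proof}
Whether a given $2$-path is stored can be tested in constant time, so it is enough to find the $2$-paths that a step may affect. In an edge step for $e$, these contain $e$ and are centered at an endpoint $y$ of $e$. Rule (i) matters only if $e$ is light at $y$, and then we scan the at most $16\Delta$ edges at $y$. No link of $e$ is marked, so rule (ii) matters only if $e$ is doubly heavy. The other edge then leads into $H$ or is an H-owned link $(y,x)$. By \eqref{eq:own}, scanning these takes $O(\ell\Delta)$ time. A link step for $(y,x)$ can affect only the $2$-paths $x$--$y$--$z$ with $z\in H$.
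\end{proof}

The second family of tables uses the degree orientation. For an ordered pair $(a,v)$ of distinct nodes, let
\[
D(a,v)=\{b:\ a\text{--}b\text{--}v\text{ is a light $2$-path, $bv$ is heavy at $v$, and }\lambda_b(ab)\le\lambda_a(ab)\}.
\]
For an ordered pair $(u,v)$ of distinct nodes, let
\[
S(u,v)=\{a:\ (u,a)\text{ is an L-owned link and }D(a,v)\setminus\{u\}\ne\emptyset\}.
\]
The pair $(u,v)$ is \emph{active} if $uv$ is an edge and $S(u,v)\ne\emptyset$. Note that $D(a,v)$ is empty unless $v\in H$.

\begin{lemma}\label{lem:S}
The sets $D(a,v)$, the sets $S(u,v)$, and the set of active pairs can be maintained in $O(\ell\Delta)$ time per edge step and $O(\Delta)$ time per link step.
\end{lemma}
\begin{proof}
Consider an edge step for $e$. A node $b$ can enter or leave a set $D(a,v)$ only if $e\in\{ab,bv\}$ and $e$ is light at $b$. There are at most two such nodes $b$. For each of them we scan its at most $16\Delta$ edges and find the at most $2\deg(b)$ sets $D(a,v)$ that change. For each such set, \eqref{eq:label} gives
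\[
\deg(b)\le2\lambda_b(ab)\le2\lambda_a(ab)\le8\deg(a).
\]
We then go over the L-owned links $(u,a)$ and test again, in constant time each, whether $a\in S(u,v)$. By \eqref{eq:own} there are at most $32\ell\Delta/\deg(a)\le256\ell\Delta/\deg(b)$ of them. The total time is $O(\ell\Delta)$.

In a link step for $(u,a)$, we test again whether $a\in S(u,v)$ for each $v\in H\setminus\{u\}$. Finally, the activity of $(u,v)$ is updated in constant time whenever $S(u,v)$ or the edge $uv$ changes.
\end{proof}

Between updates, we describe $4$-cycles by three kinds of \emph{witnesses}. A \emph{$T$-witness} is a crowded pair $\{x,z\}$ together with a two-element subset of $T(x,z)$. An \emph{$S$-witness} is a sequence $(u,a,b,v)$ in which $(u,a)$ is an L-owned link, $uv$ is an edge, and $b\in D(a,v)\setminus\{u\}$. A \emph{waiting witness} is defined in the same way, except that $(u,a)$ is waiting. In each case the four nodes are distinct and form a $4$-cycle.

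\begin{lemma}\label{lem:witness}
The number $r(C)$ of witnesses of a $4$-cycle $C$ is between $1$ and $10$, and it can be computed in constant time.
\end{lemma}
\begin{proof}
A $4$-cycle has two diagonals and can be written as a sequence in eight ways. Each of these ten candidates is checked by a constant number of lookups.

It remains to show that $r(C)\ge1$. Call a node of $C$ \emph{low} if both of its edges in $C$ are light at it, and \emph{high} otherwise. By (c), both edges of a high node are heavy at it. There are three types of cycles.
\begin{description}
\item[Type 1: Two opposite nodes are low.] The $2$-paths centered at these nodes are stored by rule (i), and they form a $T$-witness.
\item[Type 2: At most one node is low.] Write the cycle as $x,y,z,y'$ with $x,y,z$ high. Then $x$--$y$--$z$ is stored by rule (ii). The $2$-path $x$--$y'$--$z$ is stored by rule (i) if $y'$ is low, and by rule (ii) otherwise. Again we have a $T$-witness.
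\item[Type 3: Exactly two nodes are low, and they are adjacent on $C$.] Write the cycle as $u,a,b,v$ with $a,b$ low, and choose the direction so that $\lambda_b(ab)\le\lambda_a(ab)$. Then $(u,a)$ is a link, $uv$ is doubly heavy, and $b\in D(a,v)\setminus\{u\}$. If the link is L-owned or waiting, then $(u,a,b,v)$ is a witness. If it is H-owned, then $a$--$u$--$v$ is stored by rule (ii) and $a$--$b$--$v$ by rule (i), which gives a $T$-witness.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:steps}, \ref{lem:T}, and~\ref{lem:S}, an update takes $O(\ell\Delta)=O(\Delta\log\Delta)$ time in the worst case. Let $N_T$ and $N_S$ be the numbers of $T$-witnesses and $S$-witnesses, and let $w$ be the number of waiting links. Light $2$-paths are stored, so Theorem~\ref{thm:wait} gives
\begin{equation}\label{eq:pay}
w|H|\le8\Delta w\le N_T.
\end{equation}

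\emph{Detection.} A crowded pair or an active pair yields a $4$-cycle. If there is neither, then $N_T=N_S=0$, and $w=0$ by \eqref{eq:pay}. There is then no witness, so $t=0$ by Lemma~\ref{lem:witness}.

\emph{Listing.} First generate the $T$-witnesses from the crowded pairs, and then the $S$-witnesses from the active pairs. Both take constant time per witness, because every crowded pair, and every element of $S(u,v)$ for an active pair $(u,v)$, yields at least one. Last, for each waiting link $(u,a)$ and each $v\in H$, check whether $uv$ is an edge, and if so go through $D(a,v)\setminus\{u\}$. This generates the waiting witnesses, with constant time per witness and an overhead of $O(N_T)$ by \eqref{eq:pay}. A fresh dictionary discards the cycles that were already seen.

The overhead is incurred only after all $T$-witnesses have been generated, and a cycle has at most ten witnesses. So there is a constant $K$ such that, at any moment at which $j$ distinct cycles have been found, at most $K(j+1)$ time has passed. Put the cycles in a buffer and release the $i$-th one at time $K(i+1)$. By then either $i$ cycles have been found or the generation has ended, so the delay is constant.

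\emph{Sampling and approximate counting.} We define a set of \emph{slots} such that each witness is named by exactly one slot.
\begin{itemize}
\item A crowded pair $\{x,z\}$ with $g=\lceil\log_2|T(x,z)|\rceil$ has the slots $(i,j)\in[2^g]^2$. If $i<j\le|T(x,z)|$, the slot names the $T$-witness given by the $i$-th and $j$-th elements. Note that $4^g\le16\binom{|T(x,z)|}2$.
\item An active pair $(u,v)$ with $g=\lceil\log_2|S(u,v)|\rceil$ has the slots $(i,j)\in[2^g]\times[16\Delta]$. Let $a$ be the $i$-th element of $S(u,v)$ and $b$ the $j$-th element of $D(a,v)$. If both exist and $b\ne u$, the slot names $(u,a,b,v)$.
\item A waiting link $(u,a)$ has the slots $(v,j)\in H\times[16\Delta]$. Let $b$ be the $j$-th element of $D(a,v)$. If it exists and $(u,a,b,v)$ is a witness, the slot names it.
\end{itemize}
The range $[16\Delta]$ is large enough, since $|D(a,v)|\le\deg(a)\le16\Delta$ whenever $(u,a)$ is a link. By \eqref{eq:pay}, the number $Z$ of slots satisfies
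\[
Z\le16N_T+32\Delta N_S+16\Delta w|H|\le32\Delta(N_T+N_S)\le320\Delta t.
\]
We keep the crowded pairs and the active pairs grouped by $g$, at constant cost per change of a set. There are $O(\log\Delta)$ groups, so we can compute $Z$ and draw a uniform slot in $O(\log\Delta)$ time.

Assume that $t>0$, as otherwise the detection query gives the answer. A \emph{trial} draws a uniform slot. If the slot names a witness of a cycle $C$, the trial returns $C$ with probability $1/r(C)$. Each $4$-cycle is returned with probability exactly $1/Z$, so a trial succeeds with probability $t/Z\ge1/(320\Delta)$. Repeating until the first success gives a uniform $4$-cycle after $O(\Delta)$ trials in expectation. To count, run $\lceil960\Delta/\varepsilon^2\rceil$ trials and return $Z$ times the fraction of successes. This estimate has mean $t$ and variance at most $\varepsilon^2t^2/3$, and Chebyshev's inequality gives the required accuracy.

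\emph{Choosing $\Delta$.} It remains to ensure that $\Delta=O(\sqrt m)$ as $m$ varies. Keep the edges of $G$ in an array, as for any other set. For each $j\ge1$, run a copy of the data structure with $\Delta=2^j$ on the graph formed by the first
\[
\min\big\{m,\ 4^j,\ \max(0,2m-4^{j-1})\big\}
\]
edges of the array. An update of $G$ changes $O(1)$ entries of the array and changes each prefix length by at most two. It therefore causes $O(1)$ updates in each copy, of which we perform the deletions first. Only the copies with $4^{j-1}<2m+2$ are affected, so the total time is $\sum_jO(j2^j)=O(\sqrt m\log m)$. For $m\ge1$, a copy with $4^{j-1}\le m\le4^j$ holds all of $G$, and it answers the queries.
\end{proof}

\subsection{Detection in $\tilde O(\sqrt n)$ time}\label{sec:n}

For detection there is no need to process insertions while a $4$-cycle is already known. This keeps the processed graph almost free of $4$-cycles, which permits a smaller threshold.

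\begin{proof}[Proof of Theorem~\ref{thm:n}]
Split the edges of $G$ into a subgraph $G'$ and a pool. A new edge goes to the pool, and a deleted edge is removed from wherever it is. After each update, move edges one at a time from the pool to $G'$, as long as the pool is nonempty and $G'$ has no $4$-cycle. Then $G$ has a $4$-cycle if and only if $G'$ does. Each inserted edge is moved at most once, so $G'$ undergoes at most one update per update of $G$ on average. Edges are added to $G'$ only when it has no $4$-cycle, so $G'$ can always be made free of $4$-cycles by removing at most one edge.

Run the data structure of Section~\ref{sec:ds} on $G'$, where $\Delta$ is the smallest power of two that is at least $12\sqrt n$. The graph $G'$ may have more than $\Delta^2$ edges. However, Lemma~\ref{lem:core} needs only $m\le\Delta^4$, which holds here. Apart from that lemma, the update time and the detection query used the bound $m\le\Delta^2$ in two places.

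The first is the inequality $|H|\le8\Delta$. Once the exceptional edge is removed, every node of $H$ has at least $3\sqrt n-1\ge2\sqrt n$ neighbors, and any two nodes share at most one. So $h=\lceil\sqrt n\rceil$ nodes of $H$ would have at least $2h\sqrt n-\binom h2>n$ neighbors in total, which is impossible. Hence $|H|<h\le8\Delta$.

The second is Theorem~\ref{thm:wait}. Detection needs only its consequence that a waiting link forces a crowded pair. Take the subgraph of Lemma~\ref{lem:core}. By \eqref{eq:label} a node has at most four distinct labels, so $|A|\le4n\le16\Delta^2$. As before, this gives $s^2\ge4|A||U|^2$, and we have $s\ge2|A|$. By Lemma~\ref{lem:super} there is a $4$-cycle in $B$, and its two left nodes form a crowded pair.

Thus detection in $G'$ is correct, and each update of $G'$ takes $O(\Delta\log\Delta)=O(\sqrt n\log n)$ time.
\end{proof}

\end{document}
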